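\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\aconv}{aconv}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Bishop-Phelps-Bollob\'as moduli and duality]{The Bishop-Phelps-Bollob\'as moduli and duality: a characterization of reflexivity}
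\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the behaviour of the Bishop-Phelps-Bollob\'as moduli under duality. The moduli of a Banach space never exceed those of its dual, and Chica, Kadets, Mart\'{\i}n, Moreno-Pulido and Rambla-Barreno asked whether they can be strictly smaller. We show that this happens, for a suitable equivalent norm, in every non-reflexive real or complex Banach space. Hence a space is reflexive exactly when each of its renormings has the same moduli as its dual. In the separable case, the strict inequality can be obtained at any prescribed $\delta\leq 1/2$. We also find that Hilbert spaces do not have the smallest moduli among infinite-dimensional spaces. Finally, for each $0<\theta<1/2$ we renorm $c_0\oplus\ell_2$ so that, for all small $\delta$, its moduli are at most $(1+\theta)\sqrt{\delta}$, while those of its dual take the largest possible value $\sqrt{2\delta}$.
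\end{abstract}


\maketitle

\section{Introduction}\label{section:intro}

\subsection{Preliminaries and notation}
All Banach spaces below are non-zero, and their scalar field $\K$ may be $\R$ or $\C$ unless we specify it. For a Banach space $X$, we write $B_X$ for its closed unit ball, $S_X$ for its unit sphere and $X^*$ for its dual, and we regard $X$ as a subspace of $X^{**}$. A \emph{renorming} of $X$ is the same vector space with an equivalent norm. The absolutely convex hull of a set $A$ is $\aconv(A)$. Unexplained terminology can be found in \cite{FHHMZ11}.

Bishop and Phelps \cite{BP61} proved in 1961 that the norm attaining functionals are dense in every dual space. Nine years later, with applications to numerical ranges in view, Bollob\'as \cite{Bollobas70} showed that a pair $(x,f)\in S_X\times S_{X^*}$ with $f(x)$ close to $1$ must be close to the set
$$
\Pi(X)=\{(y,g)\in S_X\times S_{X^*}\colon g(y)=1\}.
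$$
This is the \emph{Bishop-Phelps-Bollob\'as theorem}. Its versions for operators have been studied intensively since \cite{AAGM08}; see the survey \cite{DGMR22}. Here we deal with the theorem for functionals, and with the best estimate that it admits in a given space. For $(x,f)\in X\times X^*$, put
$$
d_X(x,f)=\inf\bigl\{\max\{\|x-y\|,\|f-g\|\}\colon (y,g)\in\Pi(X)\bigr\}.
$$
The function $d_X$ is $1$-Lipschitz for the maximum norm of $X\times X^*$. In 2014, Chica, Kadets, Mart\'{\i}n, Moreno-Pulido and Rambla-Barreno introduced the following two functions.

\begin{definition}[{\cite{CKMMR14}}]
The \emph{Bishop-Phelps-Bollob\'as modulus} and the \emph{spherical Bishop-Phelps-Bollob\'as modulus} of a Banach space $X$ are defined, for $0<\delta<2$, by
\begin{align*}
\Phi_X(\delta)&=\sup\{d_X(x,f)\colon (x,f)\in B_X\times B_{X^*},\ \re f(x)>1-\delta\},\\
\Phi^S_X(\delta)&=\sup\{d_X(x,f)\colon (x,f)\in S_X\times S_{X^*},\ \re f(x)>1-\delta\}.
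\end{align*}
\end{definition}

From a result of Phelps \cite{Phelps74}, they deduced the sharp form of Bollob\'as' theorem.

\begin{theorem}[{\cite[Theorem 2.1]{CKMMR14}}]\label{thm:BPB}
Every Banach space $X$ satisfies $\Phi_X^S(\delta)\leq\Phi_X(\delta)\leq\sqrt{2\delta}$ for $0<\delta<2$.
\end{theorem}

The value $\sqrt{2\delta}$ is attained for small $\delta$ by $c_0$, by $\ell_1$, and by all $L_1(\mu)$ and $C_0(L)$ spaces of dimension at least two. It is not attained by Hilbert spaces, whose moduli are computed in \cite{CKMMR14}, nor by any uniformly non-square space (see \cite{CKMMR14,CKMM16}, and \cite{CKMMS15} for quantitative estimates). As for duality, the principle of local reflexivity gives one inequality.

\begin{proposition}[{\cite[Proposition 3.6 and Corollary 3.7]{CKMMR14}}]\label{prop:known}
For every Banach space $X$ and every $0<\delta<2$,
$$
\Phi_X(\delta)\leq\Phi_{X^*}(\delta)\quad\text{and}\quad \Phi^S_X(\delta)\leq\Phi^S_{X^*}(\delta).
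$$
Both are equalities if $X$ is reflexive.
\end{proposition}

The following problem was left open in the same paper.

\begin{question}[{\cite[Section 3]{CKMMR14}}]\label{q:main}
Can the inequalities of Proposition \ref{prop:known} be strict?
\end{question}

The analogous problem for the numerical index was solved by Boyko, Kadets, Mart\'{\i}n and Werner \cite{BKMW07}, but, as far as we know, Question \ref{q:main} has remained unanswered. An example has to be a non-reflexive space for which Theorem \ref{thm:BPB} is not sharp. This rules out the classical spaces listed above, at least for small $\delta$. It also rules out the uniformly non-square spaces, which are reflexive. The purpose of this paper is to answer Question \ref{q:main} affirmatively, and to show that reflexivity is the only isomorphic property which forces equality.

We will use Theorem \ref{thm:BPB} in the following form.

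\begin{lemma}\label{lem:near}
Let $X$ be a Banach space and $0<\tau\leq 1/2$. If $y\in X$ and $h\in X^*$ satisfy $\|y\|\leq 1+\tau$, $\|h\|\leq1+\tau$ and $\re h(y)\geq1-\tau$, then $d_X(y,h)\leq4\sqrt{\tau}$.
\end{lemma}

\begin{proof}
The pair $(1+\tau)^{-1}(y,h)$ lies in $B_X\times B_{X^*}$, at distance at most $\tau$ from $(y,h)$. As $(1-\tau)(1+\tau)^{-2}>1-3\tau$, Theorem \ref{thm:BPB} gives $d_X(y,h)\leq\tau+\sqrt{6\tau}\leq4\sqrt{\tau}$.
\end{proof}

\subsection{Outline of the paper}
Section \ref{section:lower} contains a criterion for a dual space $Z^*$ to have large moduli. Roughly, it asks for an element of $Z^{**}$ which behaves as if it spanned an $\ell_1$-summand.

In Section \ref{section:general}, we describe a family of renormings of an arbitrary non-reflexive space, all of which satisfy this criterion. Their unit balls are built by adding new vectors in countably many steps, and we are largely free to choose these vectors. We use this freedom to place an element of $\Pi(Z)$ near each pair of $B_Z\times B_{Z^*}$. Every single pair is taken care of at some finite step, but the pairs obtained from them as weak-star limits are not. This answers Question \ref{q:main} and yields the characterization of reflexivity (Theorem \ref{thm:general} and Corollary \ref{cor:reflexive}).

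The strict inequality of Section \ref{section:general} occurs for large values of $\delta$. In Section \ref{section:separable}, we reach arbitrarily small values in every separable non-reflexive space (Theorem \ref{thm:separable}). We also observe that the upper estimates hold without assuming non-reflexivity. In particular, some renorming of $\ell_2$ has smaller moduli than $\ell_2$ itself for $\delta$ close to $2$.

In Section \ref{section:example}, we give a single space $Z$ which works for all small $\delta$ at once. For it, the ratio $\Phi^S_{Z^*}(\delta)/\Phi_Z(\delta)$ stays above a number as close to $\sqrt2$ as we wish (Theorem \ref{thm:example}).

We always estimate $\Phi_Z$ from above and $\Phi^S_{Z^*}$ from below. Since $\Phi_Z^S\leq\Phi_Z$ and $\Phi^S_{Z^*}\leq\Phi_{Z^*}$, this treats both moduli simultaneously.

\section{A lower estimate for the moduli of a dual space}\label{section:lower}

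We start with a normalized version of the sequences which appear in James' characterization of reflexivity \cite{James64}.

\begin{definition}
A \emph{triangular system} in a Banach space $Z$ consists of sequences $(b_n)_{n\in\N}$ in $B_Z$ and $(\gamma_k)_{k\in\N}$ in $B_{Z^*}$ such that $\|\gamma_1-2\gamma_2\|\leq1$ and
\begin{equation}\label{eq:triangular}
\gamma_k(b_n)=1\ \text{ for } k\leq n,\qquad \gamma_k(b_n)=0\ \text{ for } k>n.
\end{equation}
\end{definition}

Given such a system, fix a weak-star cluster point $b\in B_{Z^{**}}$ of $(b_n)$, so that $b(\gamma_k)=1$ for every $k$. For $0<t\leq1$, define
$$
f_t=\gamma_1-2t\gamma_2\in Z^*\quad\text{and}\quad z_t=(1-t)b_1+tb\in Z^{**}.
$$
By convexity, both have norm at most one. Since $f_t(b_1)=z_t(\gamma_1)=1$, both have norm one. Moreover, $b(f_t)=1-2t$ and $z_t(f_t)=1-2t^2$. Therefore,
\begin{equation}\label{eq:test}
\Phi^S_{Z^*}(\delta)\geq d_{Z^*}(f_t,z_t)\qquad\text{whenever } 0<2t<\sqrt{2\delta}<2.
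\end{equation}
The pair $(f_t,z_t)$ is modelled on the two-dimensional one used in \cite[Example 2.5]{CKMMR14} to show that Theorem \ref{thm:BPB} is sharp. The next result gives a condition under which it remains far from $\Pi(Z^*)$.

\begin{proposition}\label{prop:lower}
Let $(b_n)$, $(\gamma_k)$ be a triangular system in $Z$, and let $0<t\leq1$ and $0<\sigma<1$. Suppose that
\begin{equation}\label{eq:summand}
\limsup_{k\to\infty}\|g+c\gamma_k\|\leq1+\sigma^2
\end{equation}
for all $g\in B_{Z^*}$ and $c\in\K$ with $\|g-f_t\|<2t$ and $|b(g)+c|\leq1$.
\begin{enumerate}
\item If $t\leq1/2$ or $\K=\R$, then $d_{Z^*}(f_t,z_t)\geq2t-4\sigma$.
\item If $t=1$, then $d_{Z^*}(f_t,z_t)\geq\sqrt2-4\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $(g,y)\in\Pi(Z^*)$, and put
$$
r=\max\{\|g-f_t\|,\|y-z_t\|\}\quad\text{and}\quad\xi=b(g).
$$
We have to estimate $r$ from below, so we may assume that $r<2t$. Let $L\in Z^{***}$ be a weak-star cluster point of $(\gamma_k)$. Then $L(b_1)=0$ and $L(b)=1$. By \eqref{eq:summand}, we have $\|g+cL\|\leq1+\sigma^2$ whenever $|\xi+c|\leq1$.

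Assume first that $|\xi|\leq1-\sigma$. For every $c$ with $|c|=\sigma$, evaluation at $y$ gives $|1+cL(y)|\leq1+\sigma^2$. Hence, $|L(y)|\leq\sigma$. The functional $\Lambda=g-(1+\xi)L$ also has norm at most $1+\sigma^2$, and it satisfies
$$
\re\Lambda(y)\geq1-2\sigma\quad\text{and}\quad\re\Lambda(z_t)=(1-t)\re g(b_1)-t\leq1-2t.
$$
It follows that $2t-2\sigma\leq(1+\sigma^2)r\leq r+2\sigma$. Thus $r\geq2t-4\sigma$, which is enough for both assertions.

Assume now that $|\xi|>1-\sigma$. Evaluating $b$ at $g-f_t$ and $y-z_t$ at $g$, we obtain
\begin{equation}\label{eq:two}
r\geq|\xi-(1-2t)|\quad\text{and}\quad r\geq|1-(1-t)g(b_1)-t\xi|.
\end{equation}
If $t\leq1/2$, or if $\K=\R$ and $\xi>1-\sigma$, the first inequality gives $r>2t-\sigma$. If $\K=\R$ and $\xi<-1+\sigma$, the second one gives $r\geq t(1-\xi)>2t-\sigma$. This proves (1). Finally, if $t=1$, then \eqref{eq:two} and $|\xi|\leq1$ yield
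$$
2r^2\geq|1+\xi|^2+|1-\xi|^2=2+2|\xi|^2\geq4|\xi|^2.
$$
Hence, $r>\sqrt2(1-\sigma)$, and (2) follows.
\end{proof}

\section{Renormings of non-reflexive spaces}\label{section:general}

Throughout this section, $X$ is a non-reflexive Banach space. We need the following form of a classical result of James \cite{James64}. We include the argument, which is the same for both scalar fields.

\begin{lemma}\label{lem:James}
There are bounded sequences $(b_n)$, $(e_n)$ in $X$ and $(\gamma_k)$, $(e_k^*)$ in $X^*$ which satisfy \eqref{eq:triangular} and
$$
e_k^*(e_n)=\delta_{kn},\qquad e_k^*(b_n)=\gamma_k(e_n)=0\qquad(k,n\in\N).
$$
\end{lemma}

\begin{proof}
Choose $u\in X^{**}\setminus X$ and $\beta\in X^{***}$ with $\beta|_X=0$ and $\beta(u)=1$. By Helly's lemma, if $Y$ is a Banach space and $y^{**}\in Y^{**}$, then on any finite subset of $Y^*$ the functional $y^{**}$ agrees with some $y\in Y$ with $\|y\|\leq2\|y^{**}\|$. We apply this alternately to $X^*$ and to $X$. At the $k$-th step, take $\beta_k\in X^*$ which agrees with $\beta$ on $u,u_1,\ldots,u_{k-1}$, and then $u_k\in X$ which agrees with $u$ on $\beta_1,\ldots,\beta_k$. We get bounded sequences with $\beta_k(u_n)=1$ for $k\leq n$ and $\beta_k(u_n)=0$ for $k>n$. It suffices to set
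\[
b_n=u_{2n},\qquad e_n=u_{2n+1}-u_{2n},\qquad\gamma_k=\beta_{2k},\qquad e_k^*=\beta_{2k+1}-\beta_{2k+2}.\qedhere
\]
\end{proof}

Fix these sequences and an integer $m\geq15$, and write $\eta=1/m$. Take $\rho>0$ such that $\rho\|\gamma_k\|\leq\eta$ and $\rho\|e_k^*\|\leq\eta$ for every $k$. Let $K_0$ be the absolutely convex hull of $\rho B_X$ together with all the vectors
\begin{equation}\label{eq:flat}
\eta\sum_{i=1}^{m^2}\omega_ie_{k_i}\qquad\text{and}\qquad\eta\sum_{i=1}^{m^2}\omega_i(b_{l_i}-b_{k_i}),
\end{equation}
where $k_1<l_1<k_2<l_2<\cdots<k_{m^2}<l_{m^2}$ and $|\omega_i|=1$. The set $K_0$ is bounded. Each of the functionals $\gamma_k$ and $e_k^*$ is non-zero on at most one term of a sum in \eqref{eq:flat}, so
\begin{equation}\label{eq:small}
|\gamma_k(x)|\leq\eta\quad\text{and}\quad|e_k^*(x)|\leq\eta\qquad(x\in K_0,\ k\in\N).
\end{equation}

We now enlarge $K_0$ step by step. Adding almost biorthogonal vectors to a ball is a well-known device, used for instance in Schachermayer's renormings with property $\alpha$ \cite{Schachermayer83}. The sums of successive differences in \eqref{eq:flat} are of the kind found in James' space \cite{James50}.

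\begin{definition}\label{def:admissible}
A renorming $Z$ of $X$ is \emph{admissible} if $B_Z$ is the closure of $\bigcup_{n\geq0}K_n$, where
$$
K_n=\aconv\bigl(K_{n-1}\cup\{b_n\}\cup J_n\bigr)\qquad(n\in\N)
$$
for some sets $J_n\subset\{(1-\eta)x+\mu e_n\colon x\in K_{n-1},\ |\mu|\leq1\}$.
\end{definition}

Every recursive choice of such sets $J_n$ defines a renorming. Indeed, take $R>0$ such that $K_0\subset RB_X$, $\|b_n\|\leq R$ and $\|e_n\|\leq\eta R$ for all $n$. Then $\rho B_X\subset K_n\subset RB_X$ for all $n$, by induction.

From now on, $\|\cdot\|$ refers to the norm of $Z$ and of its duals. For $h\in Z^*$ and $n\geq0$, we write
$$
M_n(h)=\sup\{|h(x)|\colon x\in K_n\},
$$
so that $M_n(h)$ increases to $\|h\|$.

\begin{lemma}\label{lem:admissible}
Let $Z$ be an admissible renorming of $X$.
\begin{enumerate}
\item Let $h\in Z^*$, $N\geq0$ and $M\geq M_N(h)$. If $|h(b_n)|\leq M$ and $|h(e_n)|\leq\eta M$ for all $n>N$, then $\|h\|\leq M$.
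\item For every $k\in\N$, we have $M_{k-1}(\gamma_k)\leq\eta$ and $M_{k-1}(e_k^*)\leq\eta$.
\item For every $g\in B_{Z^*}$, there is $N\in\N$ such that $|g(e_k)|\leq\eta$ and $|g(b_l)-g(b_k)|\leq\eta$ for all $k,l>N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $K_n$,
$$
M_n(h)\leq\max\bigl\{M_{n-1}(h),\ |h(b_n)|,\ (1-\eta)M_{n-1}(h)+|h(e_n)|\bigr\}.
$$
This gives (1) by induction. It also gives (2), thanks to \eqref{eq:small} and the fact that $\gamma_k$ and $e_k^*$ vanish at $b_n$ and $e_n$ for $n<k$.

If (3) failed, one of its two inequalities would fail for arbitrarily large indices. Choosing the indices and the scalars $\omega_i$ accordingly, we would find a vector of the form \eqref{eq:flat} at which $g$ is larger than $\eta\cdot m^2\cdot\eta=1$. This is impossible, since that vector belongs to $B_Z$.
\end{proof}

The moduli of $Z^*$ turn out to be large, whatever the sets $J_n$ are.

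\begin{proposition}\label{prop:dual}
Let $Z$ be an admissible renorming of $X$ and $0<\delta<2$. Then
$$
\Phi^S_{Z^*}(\delta)\geq\sqrt{2\delta}-(2-\sqrt2)-6\sqrt\eta.
$$
If $\delta\leq1/2$ or $\K=\R$, then $\Phi^S_{Z^*}(\delta)\geq\sqrt{2\delta}-6\sqrt\eta$.
\end{proposition}

\begin{proof}
By \eqref{eq:small} and Lemma \ref{lem:admissible}(1) with $N=0$ and $M=1$, the functionals $\gamma_k$ and $\gamma_1-2\gamma_2$ belong to $B_{Z^*}$. So $(b_n)$, $(\gamma_k)$ is a triangular system in $Z$, and we may use the notation of Section \ref{section:lower}.

Let $g\in B_{Z^*}$ and $c\in\K$ satisfy $|b(g)+c|\leq1$; in particular, $|c|\leq2$. Take $N$ as in Lemma \ref{lem:admissible}(3). Since $b(g)$ is a cluster point of $(g(b_n))$, we have $|g(b_n)-b(g)|\leq\eta$ for $n>N$. Fix $k>N$ and put $h=g+c\gamma_k$. Lemma \ref{lem:admissible}(2) gives $M_{k-1}(h)\leq1+2\eta$, and for $n\geq k$ we have
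$$
|h(b_n)|=|g(b_n)+c|\leq1+\eta\quad\text{and}\quad|h(e_n)|=|g(e_n)|\leq\eta.
$$
Hence, $\|h\|\leq1+2\eta$ by Lemma \ref{lem:admissible}(1). This shows that Proposition \ref{prop:lower} applies for every $0<t\leq1$ with $\sigma=\sqrt{2\eta}$. Note that $4\sigma\leq6\sqrt\eta$.

The second assertion follows from Proposition \ref{prop:lower}(1) and \eqref{eq:test}, by letting $2t$ increase to $\sqrt{2\delta}$. For the first one, observe that $\|f_t-f_1\|\leq2(1-t)$ and $\|z_t-z_1\|\leq2(1-t)$. By Proposition \ref{prop:lower}(2),
$$
d_{Z^*}(f_t,z_t)\geq\sqrt2-6\sqrt\eta-2(1-t),
$$
and we conclude in the same way.
\end{proof}

In contrast, a simple choice of the sets $J_n$ keeps the moduli of $Z$ below $\sqrt2$ when $\eta$ is small. The choice below is allowed by Definition \ref{def:admissible} because $3/4\leq1-\eta$.

\begin{proposition}\label{prop:four-thirds}
Let $Z$ be an admissible renorming of $X$ such that
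\begin{equation}\label{eq:first-type}
J_n=\{e_n\}\cup\tfrac34(e_n+K_{n-1})
\end{equation}
for infinitely many $n$. Then $\Phi_Z(\delta)\leq\frac43+4\sqrt\eta$ for every $0<\delta<2$.
\end{proposition}

\begin{proof}
By density, it is enough to estimate $d_Z(x,f)$ for $f\in B_{Z^*}$ and $x\in K_j$, where $j\geq0$. Using Lemma \ref{lem:admissible}(3), choose $n>j$ such that \eqref{eq:first-type} holds and $|f(e_i)|\leq\eta$ for all $i\geq n$. Since $\frac34(e_n-x)\in J_n$, we have
$$
\|e_n-x\|\leq\tfrac43.
$$

Put $h=\frac13f+e_n^*$. Then $|h(e_n)-1|\leq\eta/3$ and, by Lemma \ref{lem:admissible}(2), $M_{n-1}(h)\leq\frac13+\eta$. On the set $\frac34(e_n+K_{n-1})$, we therefore have
$$
|h|\leq\tfrac34\left(1+\tfrac\eta3+\tfrac13+\eta\right)=1+\eta.
$$
Moreover, $|h(b_i)|\leq1$ for all $i$, and $|h(e_i)|\leq\eta$ for $i>n$. Thus $M_n(h)\leq1+\eta$, and Lemma \ref{lem:admissible}(1) gives $\|h\|\leq1+\eta$.

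We argue in the same way with $h-f=e_n^*-\frac23f$. Its modulus is at most $\frac23+\eta$ on $K_{n-1}$ and at most $1+\frac23\eta$ at $e_n$, so it is at most $\frac54(1+\eta)\leq\frac43$ on $\frac34(e_n+K_{n-1})$. It is also at most $1$ at every $b_i$, and at most $\eta$ at $e_i$ for $i>n$. Hence,
$$
\|h-f\|\leq\tfrac43.
$$
Since $e_n\in B_Z$, Lemma \ref{lem:near} with $\tau=\eta$ yields $d_Z(x,f)\leq\frac43+d_Z(e_n,h)\leq\frac43+4\sqrt\eta$.
\end{proof}

Putting the two estimates together, we obtain the main result of this section.

\begin{theorem}\label{thm:general}
Let $X$ be a non-reflexive Banach space and $\theta>0$. There is a renorming $Z$ of $X$ such that, for every $0<\delta<2$,
$$
\Phi_Z(\delta)\leq\frac43+\theta\qquad\text{and}\qquad
\Phi^S_{Z^*}(\delta)\geq
\begin{cases}
\sqrt{2\delta}-\theta&\text{if }\K=\R,\\
\sqrt{2\delta}-(2-\sqrt2)-\theta&\text{if }\K=\C.
\end{cases}
$$
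\end{theorem}

\begin{proof}
Take $m$ so large that $6\sqrt\eta\leq\theta$, define $J_n$ by \eqref{eq:first-type} for every $n$, and apply Propositions \ref{prop:dual} and \ref{prop:four-thirds}.
\end{proof}

This answers Question \ref{q:main} in the following strong form.

\begin{corollary}\label{cor:reflexive}
For a real or complex Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is reflexive.
\item $\Phi_Z=\Phi_{Z^*}$ for every renorming $Z$ of $X$.
\item $\Phi^S_Z=\Phi^S_{Z^*}$ for every renorming $Z$ of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:known}, (1) implies (2) and (3). If $X$ is not reflexive, apply Theorem \ref{thm:general} with $\theta=1/100$. Since $\sqrt{3.8}-(2-\sqrt2)>1.36$, for $1.9\leq\delta<2$ we get
\[
\Phi^S_Z(\delta)\leq\Phi_Z(\delta)<1.35<\Phi^S_{Z^*}(\delta)\leq\Phi_{Z^*}(\delta).\qedhere
\]
\end{proof}

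\section{Small values of \texorpdfstring{$\delta$}{delta} in separable spaces}\label{section:separable}

Our next aim is to separate the moduli of a space from those of its dual when $\delta$ is small. The idea is easiest to see in the real case. If $f(x)=1-s^2$, and $f(e_n)$ and $e_n^*(x)$ are negligible, then $f+se_n^*$ takes almost the value $1$ at $x+se_n$. So we would like both of them to have norm close to one. In the complex case, the argument of $f(x)$ has to be corrected as well. The following computation covers the two cases at once.

Let $\Omega=\{\zeta\in\K\colon|\zeta|\leq1,\ 0<\re\zeta<1\}$. For $\zeta\in\Omega$, let $\omega$ be the unique scalar with $|\omega|=1$, $\re\omega>0$ and $\omega^2\zeta=|\zeta|$. Define
$$
\eps(\zeta)=\sqrt{1-\re\zeta},\qquad
p(\zeta)=\bigl(\omega,\sqrt{1-|\zeta|}\bigr),\qquad
q(\zeta)=\frac{p(\zeta)-(1,0)}{\eps(\zeta)}.
$$
The maps $p,q\colon\Omega\to\K^2$ are continuous. For $v=(v_1,v_2)$ and $w=(w_1,w_2)$ in $\K^2$, we put $[v,w]_\zeta=v_1w_1\zeta+v_2w_2$.

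\begin{lemma}\label{lem:plane}
Let $\zeta\in\Omega$. The coordinates of $p(\zeta)$ and $q(\zeta)$ have modulus at most one. Moreover, $[p(\zeta),p(\zeta)]_\zeta=1$, and $|[v,w]_\zeta|\leq1$ for all $v,w\in\{p(\zeta),q(\zeta)\}$.
\end{lemma}

\begin{proof}
We omit $\zeta$ from the notation, and write $r=|\zeta|$ and $a=\re\omega\in(0,1]$. From $\zeta=r\overline{\omega}^2$ we get $\re\zeta=r(2a^2-1)$. Hence, $2a^2-1>0$ and
$$
\eps^2=1+r-2ra^2\geq1+r-2ra.
$$
The coordinates of $p$ clearly have modulus at most one. So do those of $q$, because $1-r\leq\eps^2$ and
$$
|\omega-1|^2=2-2a\leq1-(2a^2-1)\leq\eps^2.
$$
Next, $[p,p]=\omega^2\zeta+1-r=1$, and so $\eps[p,q]=1-\omega\zeta=1-r\overline\omega$. The remaining inequalities follow from
\begin{align*}
|1-r\overline\omega|^2&=1+r^2-2ra\leq\eps^2,\\
\eps^2|[q,q]|&\leq r|\omega-1|^2+1-r=1+r-2ra\leq\eps^2.\qedhere
\end{align*}
\end{proof}

Suppose that $Z$ is a Banach space with a biorthogonal sequence $(e_n,e_n^*)$, and that $x\in B_Z$ and $f\in B_{Z^*}$ satisfy $\zeta:=f(x)\in\Omega$. For $v\in\K^2$ and $n\in\N$, set
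\begin{equation}\label{eq:yh}
y_n(v)=v_1x+v_2e_n\quad\text{and}\quad h_n(v)=v_1f+v_2e_n^*.
\end{equation}
Then
\begin{equation}\label{eq:pairing}
h_n(v)\bigl(y_n(w)\bigr)=[v,w]_\zeta+v_1w_2f(e_n)+v_2w_1e_n^*(x).
\end{equation}
Write $p$, $q$ and $\eps$ for $p(\zeta)$, $q(\zeta)$ and $\eps(\zeta)$. Since $y_n(p)-x=\eps y_n(q)$ and $h_n(p)-f=\eps h_n(q)$, we also have
\begin{equation}\label{eq:distance}
d_Z(x,f)\leq\eps\max\bigl\{\|y_n(q)\|,\|h_n(q)\|\bigr\}+d_Z\bigl(y_n(p),h_n(p)\bigr).
\end{equation}

\begin{theorem}\label{thm:separable}
Let $X$ be a separable non-reflexive Banach space and $\theta>0$. There is a renorming $Z$ of $X$ which satisfies the conclusions of Theorem \ref{thm:general} and, in addition,
$$
\Phi_Z(\delta)\leq\sqrt\delta+\theta\quad(0<\delta\leq1)\qquad\text{and}\qquad
\Phi^S_{Z^*}(\delta)\geq\sqrt{2\delta}-\theta\quad(0<\delta\leq1/2).
$$
\end{theorem}

\begin{proof}
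We construct an admissible renorming, with $m$ so large that $7\sqrt\eta\leq\theta$. The sets $N_j=\{2^{j+1}(2i-1)\colon i\in\N\}$, $j\geq0$, form a partition of the even numbers, and $\min N_j>j$. As soon as $K_j$ has been defined, we use separability to choose a sequence $(x_n,\zeta_n)_{n\in N_j}$ in $K_j\times\Omega$ which has every point of $K_j\times\Omega$ as a cluster point in the norm topology. For odd $n$, define $J_n$ by \eqref{eq:first-type}. For even $n$, the pair $(x_n,\zeta_n)$ has already been chosen and $x_n\in K_{n-1}$, so we may define
$$
J_n=\bigl\{(1-\eta)(v_1x_n+v_2e_n)\colon v\in\{p(\zeta_n),q(\zeta_n)\}\bigr\}.
$$
By Lemma \ref{lem:plane}, this gives an admissible renorming $Z$. Propositions \ref{prop:dual} and \ref{prop:four-thirds} provide all the estimates in the statement, except for $\Phi_Z(\delta)\leq\sqrt\delta+\theta$.

To prove that one, let $0<\delta\leq1$, $f\in B_{Z^*}$ and $x\in B_Z$ with $\re f(x)>1-\delta$. By density, we may assume that $x\in K_j$ for some $j$. If $f(x)=1$, then $d_Z(x,f)=0$. Otherwise, $\zeta:=f(x)\in\Omega$, and we use the notation introduced before the theorem. Note that $\eps<\sqrt\delta\leq1$. In what follows, $n$ runs through an infinite subset of $N_j$ along which $(x_n,\zeta_n)\to(x,\zeta)$.

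Since $(e_n)$ is bounded and the maps $p(\cdot)$, $q(\cdot)$ are continuous, the elements of $J_n$ are $(1-\eta)y_n(p)+o(1)$ and $(1-\eta)y_n(q)+o(1)$. As $(1-\eta)^{-1}<1+2\eta$, for large $n$ we have
\begin{equation}\label{eq:norm-y}
\|y_n(v)\|\leq1+2\eta\qquad(v\in\{p,q\}).
\end{equation}
By Lemma \ref{lem:admissible}, for large $n$ we also have $|e_n^*(x)|\leq\eta$ and $|f(e_i)|\leq\eta$ for all $i\geq n$. Then \eqref{eq:pairing} and Lemma \ref{lem:plane} give
\begin{equation}\label{eq:values}
\bigl|h_n(p)(y_n(p))-1\bigr|\leq2\eta\quad\text{and}\quad
\bigl|h_n(v)(y_n(w))\bigr|\leq1+2\eta\qquad(v,w\in\{p,q\}).
\end{equation}

Fix $v\in\{p,q\}$. The sequence $(h_n(v))$ is bounded, so \eqref{eq:values} shows that
$$
|h_n(v)|\leq(1-\eta)(1+2\eta)+o(1)\quad\text{on }J_n.
$$
By Lemma \ref{lem:admissible}(2), $M_{n-1}(h_n(v))\leq1+\eta$. Moreover, $|h_n(v)(b_i)|\leq1$ for all $i$, and $|h_n(v)(e_i)|\leq\eta$ for $i>n$. Hence, for large $n$ we have $M_n(h_n(v))\leq1+2\eta$, and Lemma \ref{lem:admissible}(1) yields
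\begin{equation}\label{eq:norm-h}
\|h_n(v)\|\leq1+2\eta\qquad(v\in\{p,q\}).
\end{equation}

By \eqref{eq:norm-y}, \eqref{eq:values} and \eqref{eq:norm-h}, Lemma \ref{lem:near} applies to $(y_n(p),h_n(p))$ with $\tau=2\eta$. From \eqref{eq:distance}, we conclude that
\[
d_Z(x,f)\leq(1+2\eta)\eps+4\sqrt{2\eta}\leq\sqrt\delta+7\sqrt\eta\leq\sqrt\delta+\theta.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:separable}
Let $X$ be a separable non-reflexive Banach space and $0<\delta_0\leq1/2$. There is a renorming $Z$ of $X$ such that $\Phi_Z(\delta)<\Phi^S_{Z^*}(\delta)$ for all $\delta\in[\delta_0,1/2]$. In the real case, this holds for all $\delta\in[\delta_0,2)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:separable} with $2\theta<\min\bigl\{(\sqrt2-1)\sqrt{\delta_0},\ \sqrt2-\frac43\bigr\}$. Use the bound $\sqrt\delta+\theta$ for $\delta\leq1$, and the bound $\frac43+\theta$ for $\delta>1$.
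\end{proof}

Non-reflexivity was needed only for the lower estimates, so the upper ones hold in greater generality.

\begin{corollary}\label{cor:upper}
Let $X$ be an infinite-dimensional Banach space and $\theta>0$. There is a renorming $Z$ of $X$ with $\Phi_Z(\delta)\leq\frac43+\theta$ for $0<\delta<2$. If $X$ is separable, $Z$ can be chosen so that also $\Phi_Z(\delta)\leq\sqrt\delta+\theta$ for $0<\delta\leq1$.
\end{corollary}

\begin{proof}
Let $(e_n)$ be a normalized basic sequence in $X$, and let $(e_n^*)$ be Hahn-Banach extensions of its coordinate functionals. Put $b_n=0$ and $\gamma_n=0$ for all $n$. With these sequences, Definition \ref{def:admissible}, Lemma \ref{lem:admissible}, Proposition \ref{prop:four-thirds} and the upper estimate in Theorem \ref{thm:separable} remain valid, with the same proofs.
\end{proof}

\begin{remark}
It follows that Hilbert spaces do not have the smallest moduli among infinite-dimensional spaces. Indeed, for unit vectors $x,x',y\in\ell_2$,
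$$
\max\{\|x-y\|,\|x'-y\|\}^2\geq2-\re\langle x+x',y\rangle\geq2-\|x+x'\|.
$$
Taking $x'$ close to $-x$, we see that $\lim_{\delta\to2}\Phi^S_{\ell_2}(\delta)\geq\sqrt2>\frac43$. By Corollary \ref{cor:upper}, some renorming $Z$ of $\ell_2$ satisfies $\Phi_Z(\delta)<\Phi^S_{\ell_2}(\delta)$ for all $\delta$ close to $2$.
\end{remark}

The proof of Theorem \ref{thm:separable} spends one vector $e_n$ on each member of a dense set of pairs. We do not know whether separability is really needed.

\begin{question}
Does Corollary \ref{cor:separable} hold for every non-reflexive Banach space?
\end{question}

\section{A space whose dual has the largest possible moduli}\label{section:example}

Because of the additive error, Theorem \ref{thm:separable} says nothing about a fixed space as $\delta\to0$. In this section, we remove that error by taking $(e_n)$ to be the basis of a complemented copy of $\ell_2$.

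\begin{theorem}\label{thm:example}
For every $0<\theta<1/2$, there is a renorming $Z$ of the real or complex space $c_0\oplus\ell_2$ such that
\begin{enumerate}
\item $\Phi_Z(\delta)\leq(1+\theta)\sqrt\delta$ for $0<\delta\leq1$,
\item $\Phi^S_{Z^*}(\delta)=\Phi_{Z^*}(\delta)=\sqrt{2\delta}$ for $0<\delta\leq\frac12-\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\eta=\theta/5$. Let $b_n\in c_0$ be the sum of the first $n$ unit vectors, and let $(e_n)$ be the unit vector basis of $\ell_2$. Denote by $\gamma_k$ and $e_k^*$ the coordinate functionals of $c_0$ and $\ell_2$, respectively, each extended by zero to the other summand. Then \eqref{eq:triangular} holds, the sequences $(\gamma_k)$ and $(e_k^*)$ are weak-star null, and $(b_n)$ converges weak-star to an element $b$ of the bidual.

In this proof, we define
$$
K_0=\aconv\bigl(\eta B_{c_0}\cup\eta B_{\ell_2}\cup\{b_i\colon i\in\N\}\bigr)\quad\text{and}\quad
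K_n=\aconv(K_{n-1}\cup J_n).
$$
Here $J_n=\emptyset$ for odd $n$. For even $n$, we choose the pairs $(x_n,\zeta_n)\in K_{n-1}\times\Omega$ as in the proof of Theorem \ref{thm:separable}, and we set
$$
J_n=\left\{\frac{v_1x_n+v_2e_n}{\kappa(v)}\colon v\in\{p(\zeta_n),q(\zeta_n)\}\right\},
\qquad\text{where }\kappa(v)=\sqrt{1+\eta^2|v_2|^2}.
$$
As before, $M_n(h)$ is the supremum of $|h|$ on $K_n$. The Cauchy-Schwarz inequality gives
$$
\bigl(M_{n-1}(h)+|v_2||h(e_n)|\bigr)^2\leq\kappa(v)^2\bigl(M_{n-1}(h)^2+\eta^{-2}|h(e_n)|^2\bigr).
$$
Since $|v_1|\leq1$, it follows that
\begin{equation}\label{eq:quadratic}
M_n(h)^2\leq M_{n-1}(h)^2+\eta^{-2}|h(e_n)|^2\qquad(n\in\N)
\end{equation}
for every bounded functional $h$. Write $T_N(h)=\eta^{-2}\sum_{i>N}|h(e_i)|^2$, which is finite and tends to zero as $N\to\infty$. By \eqref{eq:quadratic}, the set $\bigcup_nK_n$ is weakly bounded, and hence bounded. It is also a neighbourhood of zero. So its closure is the unit ball of a renorming $Z$, and
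\begin{equation}\label{eq:tail}
\|h\|^2\leq M_N(h)^2+T_N(h)\qquad(h\in Z^*,\ N\geq0).
\end{equation}
Observe that $K_N$ is the absolutely convex hull of $K_0$ and the finite set $F_N=J_1\cup\cdots\cup J_N$.

We first prove (1). As in the proof of Theorem \ref{thm:separable}, it is enough to consider $f\in B_{Z^*}$ and $x\in K_j$ with $\zeta:=f(x)\in\Omega$ and $\eps=\eps(\zeta)<\sqrt\delta$. We use the notation \eqref{eq:yh}, and we let $n$ run through an infinite set of even numbers along which $(x_n,\zeta_n)\to(x,\zeta)$. Now $f(e_n)\to0$ and $e_n^*(x)\to0$, so \eqref{eq:pairing} gives
\begin{equation}\label{eq:limit}
h_n(v)\bigl(y_n(w)\bigr)\longrightarrow[v,w]_\zeta\qquad(v,w\in\{p,q\}).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\limsup_n\|y_n(v)\|\leq\kappa(v)\quad\text{and}\quad\limsup_n\|h_n(v)\|\leq\kappa(v)\qquad(v\in\{p,q\}).
\end{equation}
The first inequality holds because the elements of $J_n$ are $y_n(w)/\kappa(w)+o(1)$ with $w\in\{p,q\}$. The same fact, together with \eqref{eq:limit} and Lemma \ref{lem:plane}, shows that $|h_n(v)|\leq1+o(1)$ on $J_n$.

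To obtain the second inequality, fix $N$. We have $|h_n(v)|\leq1$ on $\eta B_{c_0}$ and at every $b_i$, since $e_n^*$ vanishes on $c_0$. We also have $|h_n(v)|\leq1+o(1)$ on $F_N$, since $(e_n^*)$ is weak-star null. The square of the supremum of $|h_n(v)|$ on $\eta B_{\ell_2}$ equals
$$
\eta^2\sum_{i=1}^\infty|v_1f(e_i)+v_2\delta_{in}|^2
=|v_1|^2\eta^2\sum_{i=1}^\infty|f(e_i)|^2+\eta^2|v_2|^2+o(1)\leq\kappa(v)^2+o(1),
$$
where we used that $|f|\leq1$ on $\eta B_{\ell_2}$. Therefore, $\limsup_nM_N(h_n(v))\leq\kappa(v)$. For $n>N$, we apply \eqref{eq:quadratic} at every step after the $N$-th, except the $n$-th. As $|h_n(v)(e_i)|\leq|f(e_i)|$ for $i\neq n$, we get
$$
\|h_n(v)\|^2\leq\max\Bigl\{M_N(h_n(v))^2,\ \max_{J_n}|h_n(v)|^2\Bigr\}+T_N(f).
$$
Letting first $n\to\infty$ and then $N\to\infty$ proves \eqref{eq:claim}.

Since $|p_2|\leq\eps$ and $|q_2|\leq1$, we have $\kappa(p)<1+\eta^2\eps^2$ and $\kappa(q)<1+\eta$. By \eqref{eq:limit} and \eqref{eq:claim}, for large $n$ Lemma \ref{lem:near} applies to $(y_n(p),h_n(p))$ with $\tau=\eta^2\eps^2$. Then \eqref{eq:distance} gives
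$$
d_Z(x,f)\leq(1+\eta)\eps+4\eta\eps\leq(1+\theta)\sqrt\delta,
$$
which proves (1).

We turn to (2). By \eqref{eq:tail}, every functional $h$ which vanishes on $\ell_2$ satisfies $\|h\|=M_0(h)$. As $3\eta\leq1$, it follows that $(b_n)$, $(\gamma_k)$ is a triangular system in $Z$. Let $0<2t\leq1-4\eta$, and take $g\in B_{Z^*}$ and $c\in\K$ with $\|g-f_t\|<2t$ and $|b(g)+c|\leq1$. Then $|c|\leq2$, and on $\eta B_{c_0}$ we have
$$
|g+c\gamma_k|\leq|g-f_t|+|f_t|+2|\gamma_k|\leq2t+2\eta+2\eta\leq1.
$$
The functional $g+c\gamma_k$ agrees with $g$ on $\eta B_{\ell_2}$ and at $b_i$ for $i<k$. At the remaining vectors $b_i$, we have
$$
\lim_{k\to\infty}\,\sup_{i\geq k}|g(b_i)+c|=|b(g)+c|\leq1.
$$
Finally, $\gamma_k\to0$ on each finite set $F_N$. Hence, $\limsup_kM_N(g+c\gamma_k)\leq1$ for every $N$. Since $T_N(g+c\gamma_k)=T_N(g)\to0$, inequality \eqref{eq:tail} yields
$$
\limsup_{k\to\infty}\|g+c\gamma_k\|\leq1.
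$$
So Proposition \ref{prop:lower}(1) applies with every $0<\sigma<1$, and $d_{Z^*}(f_t,z_t)\geq2t$.

If $0<\delta\leq\frac12-\theta$, then $2\delta\leq1-10\eta\leq(1-4\eta)^2$. We may thus let $2t$ increase to $\sqrt{2\delta}$ in \eqref{eq:test}, and we obtain $\Phi^S_{Z^*}(\delta)\geq\sqrt{2\delta}$. Theorem \ref{thm:BPB} completes the proof.
\end{proof}

We do not know whether the ratio obtained in Theorem \ref{thm:example} is optimal.

\begin{question}
Does every Banach space $X$ satisfy $\limsup_{\delta\to0}\Phi_{X^*}(\delta)/\Phi_X(\delta)\leq\sqrt2$?
\end{question}

\end{document}
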